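# Short proofs for pebble games with algebraic rules

Claude

*Autonomous unpublished manuscript*

**Abstract**

Dawar and Holm proved that their invertible-map game gives polynomial-time approximations of graph isomorphism that are strictly stronger than the Weisfeiler–Lehman method, and that their matrix-equivalence game characterises finite-variable rank logic. We give short, self-contained proofs of both results, with no loss in any parameter. One recurrence describes both games and yields the two directions of the logical characterisation at once. Simultaneous similarity is decided by trying pairs of basis vectors. The separation from Weisfeiler–Lehman takes two pebbles and one round, because suitable uncoloured Cai–Fürer–Immerman graphs already have adjacency matrices of different rank.

## 1 Introduction

Whether some logic expresses exactly the polynomial-time properties of finite structures is a central question of finite model theory. Cai, Fürer and Immerman [3] ruled out fixed-point logic with counting. They constructed, for every $k$, non-isomorphic graphs that the $k$-dimensional Weisfeiler–Lehman algorithm $\mathrm{WL}^k$ cannot tell apart. These *CFI graphs* encode linear equations over a finite field [1], which prompted the study of logics with operators for matrix rank [8].

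Dawar and Holm [9] introduced two pebble games for this setting. The *matrix-equivalence game* characterises equivalence in finite-variable rank logic. The *invertible-map game* can be decided in polynomial time, and gives a family of isomorphism tests strictly stronger than Weisfeiler–Lehman. The first result is their Theorem 3.1. The second consists of their Theorem 4.8 and their Section 5. We prove both in full, as Theorems 3.1 and 5.1 below.

The invertible-map equivalences have since been characterised by a logic [7] and compared with Weisfeiler–Lehman through coherent algebras [10]. They have been used to separate rank logic from polynomial time [14], and no fixed level of them coincides with isomorphism [6]. Our aim is to simplify the theorems on which this work builds. We do so in three places.

The first is the analysis of the games. The logical characterisation is proved in [9] by constructing a strategy for each player, through three lemmas and four claims. We show instead that the game and the logic obey the same recurrence. For the invertible-map game this recurrence is essentially Lemma 4.6 of [9], and a version of it serves as the definition in [7]. We prove it for both games together, in a form whose condition is exactly the semantics of the rank quantifier.

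The second is the test for simultaneous similarity of matrices, which [9] and [7] import from Chistov, Ivanyos and Karpinski [4]. Brooksbank and Luks [2], followed by Ciocănea-Teodorescu [5], gave a more elementary method that splits off common direct summands. As presented in [5], it needs a subroutine for constructing non-nilpotent elements, together with the Jacobson radical and the Krull–Schmidt theorem in its analysis. We keep the splitting step and remove these three ingredients. A trace argument going back to Wedderburn [16] shows that trying pairs of basis vectors is enough, and Lovász's counting argument [15] gives cancellation.

The third is the separation. In [9] it is deduced from the lower bound of [3] and from the definability of CFI problems in rank logic [8, 12]. We use the CFI construction modulo $p$, as Holm [12] did, and the usual strategy of moving the twist. However, we need no formula, auxiliary system of equations, colouring or separate proof of non-isomorphism: we compute the kernel of the biadjacency matrix. This also lowers the number of pebbles from three to two.

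Beyond elementary linear algebra, we quote two facts. One is the standard description of $\mathrm{WL}^k$ by a game (Section 2.3). The other is Wedderburn's classical theorem that a finite simple ring is a full matrix ring over a finite field [13, §§3, 13].

## 2 Preliminaries

Structures are finite and non-empty, over a fixed finite relational vocabulary. The universes of $\mathbf A$ and $\mathbf B$ are $A$ and $B$. Graphs are simple, undirected and uncoloured. The parameters of the logic and the games are positive integers $k,m$ with $2m\le k$, and a finite non-empty set $\Omega$ of primes.

### 2.1 Assignments and matrices

An *assignment* in $\mathbf A$ is a partial map $u:[k]\to A$. It describes the values of the variables $x_1,\dots,x_k$, or the places of $k$ pebbles, and it is understood to carry its structure with it. A tuple of length $l\le k$ is an assignment with domain $[l]$.

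A *pattern* $\vec i$ is a sequence of $2m$ distinct elements of $[k]$. For $\vec c\in A^{2m}$, the assignment $u[\vec i\mapsto\vec c]$ sends each $i_j$ to $c_j$ and otherwise agrees with $u$.

We identify $A^{2m}$ with $A^m\times A^m$, so a function from $A^{2m}$ to $\mathsf{GF}_p$ is a square matrix. In particular, each $P\subseteq A^{2m}$ has a characteristic matrix $\chi_P$. Each function $F$ from assignments to $\mathsf{GF}_p$ gives a matrix
$$F_{u,\vec i}:\ \vec c\ \longmapsto\ F(u[\vec i\mapsto\vec c]).$$

### 2.2 Rank logic

For a formula $\varphi$, let $[\varphi]$ be the function that is $1$ on the assignments that cover its free variables and satisfy it, and $0$ elsewhere.

The logic $R^k_{m;\Omega}$ is generated from the atomic formulae in $x_1,\dots,x_k$, including equalities, by Boolean connectives and rank quantifiers. For $p\in\Omega$, a pattern $\vec i$ and an integer $t>0$, the formula
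$$\mathrm{rk}_p^{\ge t}(x_{i_1},\dots,x_{i_{2m}})\,.\,(\varphi_1,\dots,\varphi_{p-1})$$
binds the displayed variables. It holds at $u$ if
$$\operatorname{rk}F_{u,\vec i}\ge t\ \text{ over }\mathsf{GF}_p,\qquad\text{where } F=\sum_{j=1}^{p-1}j\,[\varphi_j].\tag{1}$$

For $u,v$ with the same domain $D$, we write $u\equiv^R_{k,m,\Omega}v$ if they agree on all formulae whose free variables have indices in $D$.

### 2.3 The bijection game

Hella's $\ell$-pebble bijection game [11] is played on two structures of equal size, with $\ell$ pairs of pebbles. In each round Spoiler lifts one pair, Duplicator names a bijection $h:A\to B$, and Spoiler puts the pair on $c$ and $h(c)$ for some $c\in A$. Duplicator wins if the pebbles define a partial isomorphism at all times. She loses if the sizes differ.

For $k\ge1$, the algorithm $\mathrm{WL}^k$ fails to distinguish two graphs exactly when Duplicator wins the $(k+1)$-pebble bijection game on them [3, 11]. The reader may take this as the definition of $\mathrm{WL}^k$.

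## 3 Characterising rank logic by a game

The two games of [9] share a protocol and differ only in an algebraic rule, so we treat them together.

### 3.1 The two games

A family of pairs $(M,N)$ of square matrices over $\mathsf{GF}_p$ passes

- the *rank rule* if $\operatorname{rk}M=\operatorname{rk}N$ for every pair;
- the *similarity rule* if one invertible matrix $S$ satisfies $SMS^{-1}=N$ for every pair.

Both rules are inherited by subfamilies, and the second implies the first.

A position is a pair $(u,v)$ of assignments in $\mathbf A$ and $\mathbf B$ with the same domain. Duplicator loses at once if $|A|\ne|B|$, and she loses whenever $u(j)\mapsto v(j)$ is not a partial isomorphism. A round has three steps.

1. Spoiler issues a *challenge* $(p,\vec i)$, consisting of a prime $p\in\Omega$ and a pattern.
2. Duplicator replies with partitions $\mathbf P$ of $A^{2m}$ and $\mathbf Q$ of $B^{2m}$ into non-empty blocks, and a bijection $f:\mathbf P\to\mathbf Q$. The family
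$$\Big(\sum_{P\in\mathbf P}\gamma(P)\chi_P,\ \sum_{P\in\mathbf P}\gamma(P)\chi_{f(P)}\Big),\qquad\gamma:\mathbf P\to\mathsf{GF}_p,\tag{2}$$
must pass the rule of the game. She loses if she has no such reply.
3. Spoiler chooses $P\in\mathbf P$, $\vec c\in P$ and $\vec d\in f(P)$. The new position is $(u[\vec i\mapsto\vec c],\,v[\vec i\mapsto\vec d])$.

The rank rule gives the $(k,m,\Omega)$-*matrix-equivalence game*. The similarity rule gives the $(k,m,\Omega)$-*invertible-map game*: by linearity it asks that $S\chi_PS^{-1}=\chi_{f(P)}$ for all $P$, which is the formulation in [9]. Duplicator *wins* from a position if she has a strategy for playing forever without losing.

**Theorem 3.1** (Dawar and Holm). *Duplicator wins the $(k,m,\Omega)$-matrix-equivalence game from $(u,v)$ if and only if $u\equiv^R_{k,m,\Omega}v$.*

### 3.2 Proof of the characterisation

Fix one of the two games, and structures $\mathbf A,\mathbf B$ of the same size $n$. Let $W$ be the set of all $2(n+1)^k$ assignments in either structure. For $u,v\in W$, write $u\sim_rv$ if they have the same domain and Duplicator can survive $r$ rounds from $(u,v)$. If $u$ and $v$ lie in the same structure, the game is played on two copies of it.

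Thus $\sim_0$ is the equivalence relation of having the same domain and atomic type, and $\sim_{r+1}$ refines $\sim_r$. Call $F:W\to\mathsf{GF}_p$ *$r$-invariant* if $F(u)=F(v)$ whenever $u\sim_rv$.

**Lemma 3.2.** *Each $\sim_r$ is an equivalence relation. Moreover, $u\sim_{r+1}v$ if and only if $u\sim_0v$ and, for every challenge $(p,\vec i)$, the family*
$$(F_{u,\vec i},\,F_{v,\vec i}),\qquad F:W\to\mathsf{GF}_p\ \ r\text{-invariant},\tag{3}$$
*passes the rule of the game.*

*Proof.* Assume inductively that $\sim_r$ is an equivalence relation. Fix $u\sim_0v$ and a challenge. We show that (3) passes exactly when Duplicator has a reply all of whose outcomes lie in $\sim_r$.

Suppose she has such a reply, and let $F$ be $r$-invariant. For each block $P$, every entry of $F_{u,\vec i}$ in $P$ equals every entry of $F_{v,\vec i}$ in $f(P)$. Both blocks are non-empty, so these entries have a common value $\gamma(P)$. Hence every pair in (3) occurs in (2), and (3) passes.

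Conversely, suppose (3) passes. For each $\sim_r$-class $\alpha$, put
$$P_\alpha=\{\vec c: u[\vec i\mapsto\vec c]\in\alpha\},\qquad Q_\alpha=\{\vec d: v[\vec i\mapsto\vec d]\in\alpha\}.$$
The indicator function of $\alpha$ contributes $(\chi_{P_\alpha},\chi_{Q_\alpha})$ to (3). These matrices have equal rank, so $P_\alpha$ is empty exactly when $Q_\alpha$ is. Duplicator matches each non-empty $P_\alpha$ with $Q_\alpha$. The pairs in (2) are then those in (3), and all outcomes lie in $\sim_r$.

This proves the recurrence. Its condition is reflexive, symmetric and transitive in $u,v$, so $\sim_{r+1}$ is an equivalence relation. □

Each relation determines the next, and each strict refinement adds a class. The sequence is therefore constant from some $r<|W|$ onwards. Call its limit $\sim$. From a position in $\sim$ Duplicator can stay in $\sim$ forever, and from any other position she cannot survive $|W|$ rounds. So $\sim$ is the set of positions from which she wins.

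*Proof of Theorem 3.1.* If $|A|\ne|B|$, then Duplicator loses. The structures are also separated by a sentence, since $\bigwedge_{j\le m}x_j=x_{m+j}$ defines identity matrices of ranks $|A|^m$ and $|B|^m$.

Otherwise we prove by induction that, on assignments with a common domain $D$, the relation $\sim_r$ is agreement on formulae of quantifier depth at most $r$. This is clear for $r=0$.

For the step, fix a challenge $(p,\vec i)$. Let $W'\subseteq W$ consist of the assignments with domain $D'=D\cup\{i_1,\dots,i_{2m}\}$. The matrices in (1) and (3) depend only on the values of $F$ on $W'$.

The formulae of depth at most $r$ with free variables indexed in $D'$ define a Boolean algebra of subsets of the finite set $W'$. By induction its atoms are the $\sim_r$-classes, so its members are all the unions of classes. Consequently, *on $W'$ the functions $\sum_jj[\varphi_j]$ built from these formulae are exactly the $r$-invariant functions*: given such a function $F$, let $\varphi_j$ define $F^{-1}(j)\cap W'$.

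By (1), the condition in Lemma 3.2 now says that $u$ and $v$ agree on atomic formulae and on rank quantifiers applied to formulae of depth at most $r$. The Boolean combinations of these are the formulae of depth at most $r+1$. This completes the induction, and the theorem follows by intersecting over all $r$. □

The recurrence also shows that both games can count, by the familiar device of diagonal matrices [8].

**Lemma 3.3.** *If Duplicator wins either game with parameters $(\ell+2m-1,m,\Omega)$ from $(u,v)$, then she wins the $\ell$-pebble bijection game from the restriction of $(u,v)$ to $[\ell]$.*

*Proof.* She maintains a position $u\sim v$ that restricts to the position of the bijection game. When Spoiler lifts pair $j$, put $\vec i=(j,\ell+1,\dots,\ell+2m-1)$ and $u_c=u[\vec i\mapsto(c,\dots,c)]$, and define $v_d$ likewise.

Let $\alpha$ be a $\sim$-class containing some $u_c$ or $v_d$, and let $F$ be its indicator function. Every member of $\alpha$ has all the pebbles $\vec i$ on one element. So $F_{u,\vec i}$ and $F_{v,\vec i}$ are diagonal, of ranks $|\{c:u_c\in\alpha\}|$ and $|\{d:v_d\in\alpha\}|$. These ranks are equal by Lemma 3.2. Hence some bijection $h$ satisfies $u_c\sim v_{h(c)}$ for all $c$, and Duplicator plays it. □

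## 4 Deciding the invertible-map game

To turn Lemma 3.2 into an algorithm, we need only a test for the similarity rule.

### 4.1 Simultaneous similarity

By a *module* we mean a finite-dimensional vector space over $\mathsf{GF}_p$ with a list of $l$ linear operators. A homomorphism is a linear map that commutes with corresponding operators. Two lists of matrices are simultaneously similar exactly when their modules are isomorphic. The space $\operatorname{Hom}(M,N)$ is defined by linear equations, so Gaussian elimination finds a basis of it.

**Lemma 4.1.** *If $X\oplus M\cong X\oplus N$, then $M\cong N$.*

*Proof* (after Lovász [15]). For any module $Z$, count the homomorphisms from $Z$ to each side and divide by $|\operatorname{Hom}(Z,X)|$. This gives $|\operatorname{Hom}(Z,M)|=|\operatorname{Hom}(Z,N)|$. Sorting homomorphisms by their kernels gives
$$|\operatorname{Hom}(Z,M)|=\sum_{K\le Z}\operatorname{inj}(Z/K,M),$$
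where $\operatorname{inj}$ counts injective homomorphisms, and likewise for $N$. By induction on $\dim Z$, we get $\operatorname{inj}(Z,M)=\operatorname{inj}(Z,N)$. Taking $Z=M$ embeds $M$ in $N$, and their dimensions are equal. □

**Lemma 4.2.** *Suppose $M\cong N\ne0$. Then any bases of $\operatorname{Hom}(M,N)$ and $\operatorname{Hom}(N,M)$ contain elements $f$ and $g$, respectively, such that $gf$ is not nilpotent.*

*Proof* (after Wedderburn [16]). Every endomorphism of $M$ factors through $N$. So the products $gf$ of basis elements generate the finite ring $\operatorname{End}(M)$ additively. Their images then generate its quotient by a maximal two-sided ideal, which is a full matrix ring over a field. One of these images therefore has non-zero trace, and is not nilpotent. □

**Proposition 4.3.** *Simultaneous similarity of two lists of $l$ matrices of order $d$ over $\mathsf{GF}_p$ can be decided deterministically in time polynomial in $d$, $l$ and $\log p$.*

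*Proof.* Given modules $M,N$ of dimension $d$, proceed as follows.

> If $d=0$, accept. Otherwise compute bases of $\operatorname{Hom}(M,N)$ and $\operatorname{Hom}(N,M)$, and look for basis elements $f,g$ with $(gf)^d\ne0$. If there are none, reject. Otherwise repeat with $\ker(gf)^d$ and $\ker(fg)^d$.

Rejection is correct by Lemma 4.2. For the last step, put $X=\operatorname{im}(gf)^d\neq 0$ and $Y=\operatorname{im}(fg)^d$. The kernels and images of the powers of a linear map stabilise by exponent $d$, so we have Fitting's decompositions into submodules
$$M=X\oplus\ker(gf)^d,\qquad N=Y\oplus\ker(fg)^d,$$
with $gf$ bijective on $X$ and $fg$ bijective on $Y$. Since $fX\subseteq Y$ and $gY\subseteq X$, the map $f$ is an isomorphism from $X$ to $Y$.

The two kernels thus have the same dimension, smaller than $d$. By Lemma 4.1 they are isomorphic exactly when $M$ and $N$ are. There are at most $d$ searches, each through at most $d^4$ pairs. □

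### 4.2 Running time

**Theorem 4.4.** *Given two structures of size $n$ and parameters $k,m,\Omega$, the winning positions of the invertible-map game can be computed deterministically in time $(np)^{O(k)}$, where $p=\max\Omega$.*

*Proof.* Compute $\sim_0,\sim_1,\dots$ by Lemma 3.2. There are at most $|W|$ stages and $|W|^2$ pairs, and $|\Omega|\le p$. By linearity, it suffices to let $F$ in (3) range over the indicator functions of classes. So each pair and challenge requires one application of Proposition 4.3, to lists of at most $|W|$ matrices of order $n^m$. For fixed $k$, this proves the bound.

To make the bound uniform in $k$, test only the patterns whose two halves are increasing. There are at most $3^k$ of these. Reordering a half of $\vec i$ multiplies every pair in (3), on the left or on the right, by a fixed pair $(\Pi_A,\Pi_B)$ of matrices that permute the coordinates of $m$-tuples. This pair is defined by a conjunction of equalities, so it belongs to (3) itself. Hence the same $S$ serves for the reordered pattern. □

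## 5 Application to graph isomorphism

The test $\mathrm{IM}^k_{m,\Omega}$ of [9] *distinguishes* graphs $\mathbf G$ and $\mathbf H$ if their sizes differ, or if some $\sim$-class of the $(k,m,\Omega)$-invertible-map game contains different numbers of $k$-tuples from the two graphs.

**Theorem 5.1** (Dawar and Holm).

1. *On $n$-vertex graphs, $\mathrm{IM}^k_{m,\Omega}$ runs in time $(n\max\Omega)^{O(k)}$. It never distinguishes isomorphic graphs, and it distinguishes all non-isomorphic ones if $k\ge n$.*
2. *Graphs distinguished by $\mathrm{WL}^k$ are distinguished by $\mathrm{IM}^{k+2m}_{m,\Omega}$, for all $m$ and $\Omega$.*
3. *For every prime $p$ and every $k\ge1$, there are non-isomorphic graphs that are not distinguished by $\mathrm{WL}^k$, but are distinguished by $\mathrm{IM}^{k'}_{m,\Omega}$ whenever $p\in\Omega$ and $k'\ge2m$.*

Part 3 is stated in [9] for $k'=3$, $m=1$ and $\Omega=\{p\}$. We first construct the graphs for this part.

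Fix $p$ and a $q\times q$ grid of *cells*, where $q\ge3$. A *line* is a row or a column, regarded as a set of cells. For a function $\lambda$ from lines to $\mathsf{GF}_p$, the bipartite graph $\mathbf G_\lambda$ has

- a vertex $(e,a)$ for each cell $e$ and each $a\in\mathsf{GF}_p$;
- a vertex $(L,x)$ for each line $L$ and each $x:L\to\mathsf{GF}_p$ with $\sum_{e\in L}x(e)=\lambda(L)$;
- an edge between $(L,x)$ and $(e,x(e))$ for each $e\in L$.

This is a CFI graph over $K_{q,q}$, and its size does not depend on $\lambda$. Write $\delta_y$ for the function that is $1$ at $y$ and $0$ elsewhere. Let $R_1$ be the first row, and put
$$\mathbf G=\mathbf G_0,\qquad\mathbf H=\mathbf G_{\delta_{R_1}}.$$
For a function $t$ from cells to $\mathsf{GF}_p$, let $\partial t(L)=\sum_{e\in L}t(e)$.

**Lemma 5.2.** *The adjacency matrices of $\mathbf G$ and $\mathbf H$ have different ranks over $\mathsf{GF}_p$.*

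*Proof.* The adjacency matrix of $\mathbf G_\lambda$ has twice the rank of its submatrix with rows $(L,x)$ and columns $(e,a)$. The columns do not depend on $\lambda$, so it suffices to compare the kernels of these submatrices. A vector $z$ is in the kernel when
$$\sum_{e\in L}z(e,x(e))=0\qquad\text{for every vertex }(L,x).\tag{4}$$

Take distinct cells $e,e'$ on a line $L$, and any $a,b\in\mathsf{GF}_p$. Since $L$ has a third cell, some vertex $(L,x)$ has values $a+1,b$ at $e,e'$. Changing these values to $a,b+1$ gives another vertex. Subtracting the two equations (4) gives
$$z(e,a+1)-z(e,a)=z(e',b+1)-z(e',b).$$
Here $a$ and $b$ are arbitrary and the lines connect the grid, so all these increments have one value $s$. Thus $z(e,a)=sa+t(e)$ for a unique pair $(s,t)$. For vectors of this form, (4) says exactly that
$$s\lambda+\partial t=0.$$

If $\lambda=0$, the solutions are the pairs with $\partial t=0$ and $s$ arbitrary. If $\lambda=\delta_{R_1}$, summing over the rows and subtracting the sum over the columns gives $s=0$. The solutions are then the pairs with $\partial t=0$ and $s=0$. So the dimensions of the kernels differ by one. □

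**Lemma 5.3.** *Duplicator wins the $(q-1)$-pebble bijection game on $\mathbf G$ and $\mathbf H$.*

*Proof.* The *supports* of the vertices $(e,a)$ and $(L,x)$ are $\{e\}$ and $L$. For a function $t$ on cells, their *shifts by $t$* are $(e,a+t(e))$ and $(L,x+t|_L)$. Shifting is injective and preserves supports, adjacency and non-adjacency. If $R$ is a row and
$$\partial t=\delta_{R_1}-\delta_R,\tag{5}$$
then for each support $X\ne R$, the shift by $t$ is a bijection from the vertices of $\mathbf G$ with support $X$ to those of $\mathbf H$.

Call a line *free* if it contains the support of no pebbled vertex. Duplicator maintains a free row $R$ and a function $t$ satisfying (5), such that every pebble in $\mathbf H$ lies on the shift by $t$ of its partner in $\mathbf G$. This guarantees a partial isomorphism. Initially $R=R_1$ and $t=0$.

After Spoiler lifts a pair, at most $q-2$ pairs remain. Each support is contained in at most one row and at most one column. So there is a free column $C$ and, for each support $X$, a free row $R_X$ that does not contain $X$. Let $e$ and $e_X$ be the cells where $C$ meets $R$ and $R_X$, and put
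$$t_X=t+\delta_e-\delta_{e_X}.$$
Then $\partial t_X=\delta_{R_1}-\delta_{R_X}$. A cell whose row and column are both free belongs to no pebbled support, so $t_X$ and $t$ shift the pebbled vertices identically.

Duplicator plays the bijection that shifts the vertices of each support $X$ by $t_X$. If Spoiler chooses a vertex with support $X$, her invariant holds with $R_X$ and $t_X$. □

*Proof of Theorem 5.1.* (1) The time bound is Theorem 4.4. Given an isomorphism $\pi$, Duplicator wins from $(u,\pi\circ u)$ by always playing singleton blocks matched by $\pi$, with $S$ the permutation matrix of $\pi$ on $m$-tuples. Every class therefore has equally many tuples from the two graphs.

If $k\ge n$ and the graphs are not distinguished, a tuple listing all vertices of the first is equivalent to some tuple of the second. The resulting partial isomorphism is an isomorphism.

(2) If $\mathrm{IM}^{k+2m}_{m,\Omega}$ does not distinguish the graphs, Duplicator wins from some position on them. By Lemma 3.3 she wins the $(k+1)$-pebble bijection game from some position, and hence from the empty one. So $\mathrm{WL}^k$ does not distinguish them either.

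(3) Take $\mathbf G$ and $\mathbf H$ as above, with $q=k+2$. They are non-isomorphic by Lemma 5.2, and $\mathrm{WL}^k$ does not distinguish them by Lemma 5.3.

Let $F=[E(x_1,x_{m+1})]$, where $E$ is the edge relation, and let $\vec i=(1,\dots,2m)$. The function $F$ is $0$-invariant. For every assignment $u$, the matrix $F_{u,\vec i}$ is the adjacency matrix of its graph with rows and columns repeated, and so has the same rank. By Lemmas 5.2 and 3.2, no assignment in $\mathbf G$ is even $\sim_1$-equivalent to one in $\mathbf H$. Hence the test distinguishes the graphs. □

## 6 Discussion

Lemma 3.2 uses only three properties of a rule: it is an equivalence relation on indexed families, it is inherited by subfamilies, and it pairs the zero matrix only with the zero matrix. The lemma therefore holds for any other rule with these properties. The choice of rule matters when one asks for a logic that expresses the recurrence or an algorithm that evaluates it.

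We chose the grid because Duplicator can move the twist by changing two cells. The price is that the graphs have $pq^2+2qp^{q-1}$ vertices, which is exponential in $k$, whereas those of [3] have linear size. The separation stated in [9] makes no claim about size, so this costs nothing here.

Finally, the separation uses only the rank of one matrix, and so holds for the matrix-equivalence game as well. In particular, it gives no information on whether similarity is more powerful than rank, a question raised in [9].
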